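\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Cuts}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\tc}{\bar{\theta}}

\begin{document}
\title{Entanglement and Nonlocality in Quantum Networks with Noisy Links and Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To determine how well connected a noisy quantum network must be in order to entangle all of its $N$ parties, we give a decomposition scheme and a Bell test that apply to every network graph. Each link carries a maximally entangled state of local dimension $d$ mixed with white noise, measured by a parameter $\theta\in(0,1]$. Let $\ts$ be the link failure probability at which the expected number of failed cuts equals one. A witness of Qiu, Tong, and Yu shows that the network is genuinely multipartite entangled for $\theta<\ts$. We prove that it is biseparable for $\theta\ge12\ts$, and already for $\theta\ge\lambda^{20/\lambda}\ts$ when the edge connectivity is $\lambda\ge2$. This determines the critical noise of every network up to a universal constant, and up to a factor $1+o(1)$ when $\lambda\to\infty$. It follows that genuine multipartite entanglement survives constant noise in a growing network if and only if the network can stay connected under random link failures of constant probability. The smallest number of links that entangles all parties is $(1+o(1))N\ln N/(2\ln(1/\theta))$. We also show that genuine multipartite nonlocality survives constant noise at logarithmic edge connectivity, and that for $d\ge3$ it survives on exactly the same networks as entanglement. These results answer two questions of Contreras-Tejada, Palazuelos, and de Vicente.
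\end{abstract}

\section{Introduction}
A quantum network consists of many parties, some pairs of which share an entangled state over a link. Tasks that involve all parties at once, such as preparing a GHZ state, require that the network state be \emph{genuinely multipartite entangled} (GME). This means that it is not a mixture of states that are each separable across some bipartition of the parties. The device-independent counterpart is \emph{genuine multipartite nonlocality} (GMNL) \cite{Svet}. With noiseless links, every connected network has both properties \cite{CPV21}. Real links, however, have a noise level that does not decrease when more parties join. One therefore needs to know which topologies retain GME and GMNL at a fixed noise level, and how many links this costs.

\subsection{Multipartite Entanglement under Link Noise}
Networks of noisy isotropic links have been studied in \cite{CPV22,LPV,BdV,QTY}. In \cite{CPV22}, Contreras-Tejada, Palazuelos, and de Vicente show that any fixed noise makes large trees and cycles biseparable, whereas complete graphs remain GME for all $N$ if the noise is small enough. They ask for the minimal connectivity that allows GME to survive. Lled\'o, Palazuelos, and de Vicente \cite{LPV} prove survival when the minimum degree is $\Omega(N)$, and biseparability when the maximum degree is $o(\log N)$. They also construct surviving networks of degree $O(N^{a})$ for every $a>0$, and show that neither the degree nor the edge connectivity characterizes survival. They leave open the range between logarithmic and polynomial degree, and whether some other graph parameter captures the phenomenon. The related problem of distillation is treated in \cite{BdV}.

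The closest work is that of Qiu, Tong, and Yu \cite{QTY}, who construct a GME witness with one term for each cut of the graph. With it they prove that dense networks are eventually GME whenever their links are entangled. Their witness, combined with standard cut counting \cite{Karger}, also shows that logarithmic edge connectivity suffices for survival. To our knowledge, no matching biseparability result for general graphs was available, and so it was not known how much the witness misses.

\subsection{Multipartite Nonlocality under Link Noise}
The second question in \cite{CPV22} is whether GMNL can survive constant noise, even on complete graphs. That paper obtains GMNL from noisy links by using many copies of the network state. Miethlinger, Castellano, Sekatski, and Brunner \cite{MCSB} give a criterion for arbitrary graphs: a Bell game is played on every link, and the probability of winning all games is compared with the classical value across a minimum cut. Since the former decays with the total number of links, for a fixed game this criterion requires the noise to vanish as $N$ grows.

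\subsection{Contributions of this Work}
Our main tool is a biseparable decomposition for arbitrary graphs. We let the links fail at random, so that the network usually breaks into subnets that share no entanglement. Writing noise as percolation is a familiar idea \cite{Aharonov}, but here it is not sufficient, because the network stays connected with positive probability and an exact decomposition must account for this event too. The decompositions for trees and cycles in \cite{CPV22} absorb such terms into noisy separable ones. We absorb them into the smallest failed cuts of all disconnected patterns simultaneously. This reduces biseparability to a single inequality about ordinary percolation, which we then verify slightly above $\ts$.

For nonlocality we also play a game on every link, but we count the games that are \emph{lost} on each cut. A classical strategy across a cut loses more often than noisy quantum links do, and Jensen's inequality turns this into an exponential gap. No parallel repetition theorem is needed.

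Our results are as follows.
\begin{itemize}
\item We determine the critical noise of every network within a factor $12$, uniformly in the size, the topology, and the local dimension. The factor tends to $1$ as the edge connectivity grows (Theorem~\ref{th:critical}).
\item We characterize the graph sequences on which GME survives, in terms of percolation and in terms of the number of small cuts (Theorem~\ref{th:survival}).
\item We show that GMNL survives at logarithmic edge connectivity, and in particular on complete graphs. For qubit links, any visibility above $1/\sqrt2$ suffices. For $d\ge3$, GMNL and GME survive on the same graph sequences (Theorems~\ref{th:gmnl} and~\ref{th:same}).
\item We find the minimum number of isotropic links needed for GME, including the leading constant (Theorem~\ref{th:links}). The order $N\log N$ holds for every entangled link state of full rank.
\end{itemize}

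\subsection{Organization}
Section~\ref{sec:model} defines the network and the graph quantities that we use. Section~\ref{sec:decomp} presents the decomposition scheme and Section~\ref{sec:test} the Bell test. Section~\ref{sec:general} states our results for arbitrary networks, and Section~\ref{sec:sparse} applies them to sparse ones. Section~\ref{sec:concl} lists open problems. The appendices contain the percolation estimates and the remaining proofs.

\subsection{Notation}
We write $I$ for the identity operator and $\Phi$ for the projector onto $d^{-1/2}\sum_{i=1}^d|ii\rangle$, where $d\ge2$. The binary relative entropy is $D(\ell\|\epsilon)=\ell\ln\frac{\ell}{\epsilon}+(1-\ell)\ln\frac{1-\ell}{1-\epsilon}$. LOCC stands for local operations and classical communication.

\section{Network and Noise Model}\label{sec:model}
The parties are the vertices of a connected graph $G=(V,E)$ with $N=|V|\ge2$. Parallel links are allowed, but loops are not. A \emph{cut} is the set of links joining a nonempty proper subset of $V$ to its complement. Since $G$ is connected, a cut determines its bipartition. The set of cuts is $\Cuts$, and the \emph{edge connectivity} is $\lambda=\min_{C\in\Cuts}|C|$.

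Each link carries an independent copy of a state on $\mathbb C^d\otimes\mathbb C^d$, and each party holds its ends of the incident links. We consider two link models.
\begin{itemize}
\item \emph{Isotropic links:} the state is $\rho=p\Phi+(1-p)I/d^2$, with visibility $p\in[\frac1{d+1},1)$. The network state is $\rho_G=\rho^{\otimes E}$.
\item \emph{General links:} the state is an arbitrary $\tau$, and the links are oriented in any fixed way. The network state is $\tau_G=\tau^{\otimes E}$.
\end{itemize}
For isotropic links, let $F=\tr(\Phi\rho)$ and define the \emph{noise parameter}
\begin{equation}\label{eq:theta}
\theta\triangleq\frac{1-F}{(d-1)F}=\frac{(d+1)(1-p)}{1+(d^2-1)p}\in(0,1].
\end{equation}
It decreases with $p$, and $\rho$ is entangled exactly when $\theta<1$.

\begin{definition}
An operator is \emph{$C$-separable} if it is a sum of tensor products of positive semidefinite operators on the two sides of the cut $C$. A state is \emph{biseparable} if it equals $\sum_{C\in\Cuts}\chi_C$ with each $\chi_C$ being $C$-separable. Otherwise it is \emph{GME}.

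A conditional distribution of the parties' answers given their questions is \emph{bilocal} if it is a mixture of distributions that each factorize across some bipartition. The two factors may be arbitrary conditional distributions. A state is \emph{GMNL} if some local measurements on it give a distribution that is not bilocal.
\end{definition}

\begin{remark}
This is Svetlichny's definition \cite{Svet}. It implies GMNL in the sense of \cite{CPV22}, where the factors must be non-signalling. Under either definition, a GMNL state is GME.
\end{remark}

Biseparable states form a closed set that is preserved by LOCC, and white noise can be added by LOCC. The values of $\theta$ for which $\rho_G$ is biseparable therefore form an interval $[\tc,1]$.

\begin{definition}
We call $\tc=\tc_d(G)$ the \emph{critical noise} of the network. Let $(G_n)$ be a sequence of connected graphs whose orders tend to infinity. GME (or GMNL) \emph{survives} on $(G_n)$ if there is a $p<1$ such that $\rho_{G_n}$ is GME (or GMNL) for all large $n$. GME is \emph{washed out} if, for every $p<1$, the state $\rho_{G_n}$ is biseparable for all large $n$.
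\end{definition}

We compare $\tc$ with two quantities that depend on the graph alone. Under $\Prb_x$, let $\eta\subseteq E$ be a random set of \emph{failed links} that contains each link independently with probability $x$. A cut $C$ \emph{fails} if $C\subseteq\eta$. The expected number of failed cuts and the reliability of the network are
\begin{equation}
Z(x)\triangleq\sum_{C\in\Cuts}x^{|C|},\qquad R(x)\triangleq\Prb_x[(V,E\setminus\eta)\text{ is connected}].
\end{equation}
Define $\ts=\ts(G)\in(0,1]$ and $q=q(G)\in(0,1)$ as the unique solutions of
\begin{equation}
Z(\ts)=1,\qquad R(q)=\tfrac12 .
\end{equation}
Finally, for $c\in(0,1]$ let
\begin{equation}
\psi_c(\eta)\triangleq\max\{c^{|C|}\colon C\in\Cuts,\ C\subseteq\eta\},
\end{equation}
with $\psi_c(\eta)=0$ if no cut fails. This function is increasing in $\eta$.

\section{Decomposition Scheme}\label{sec:decomp}
In this section the links are isotropic. We fix $\alpha\in(0,1)$ and set
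\begin{equation}\label{eq:c}
c\triangleq\frac{1-\alpha}{1+\alpha}.
\end{equation}
Subsection~\ref{sec:block} constructs separable operators for one cut. Subsection~\ref{sec:random} chooses the cut at random so that these operators add up to $\rho_G$.

\subsection{A Basic Block for a Chosen Cut}\label{sec:block}
\subsubsection{Expansion of the network state}
Write $\rho=\Gamma_0+\Gamma_1$, where
\begin{equation}
\Gamma_0\triangleq F\Phi,\qquad\Gamma_1\triangleq\frac{1-F}{d^2-1}(I-\Phi).
\end{equation}
For a real function $f$ on $\{0,1\}^E$, define
\begin{equation}
\Gamma[f]\triangleq\sum_{z\in\{0,1\}^E}f(z)\bigotimes_{e\in E}\Gamma_{z_e}.
\end{equation}
This map is linear, and $\Gamma[1]=\rho_G$.

\subsubsection{Separable link operators}
A state that is a linear combination of $\Phi$ and $I$ is separable if and only if its overlap with $\Phi$ is at most $1/d$ \cite{HH}. By \eqref{eq:theta}, the two operators
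\begin{equation}
\Sigma_0\triangleq\theta\Gamma_0+\Gamma_1,\qquad\Sigma_1\triangleq\Gamma_1
\end{equation}
are therefore separable. The operator $\alpha\theta\Gamma_0+\Gamma_1$ lies strictly between them, and it will play the role of a failed link. Accordingly, define
\begin{equation}
w(0)\triangleq\alpha\theta,\qquad w(1)\triangleq1,\qquad w_C(z)\triangleq\prod_{e\in C}w(z_e).
\end{equation}

\subsubsection{Perturbing a failed cut}
The next lemma shows that a failed cut can be perturbed by a relative amount that does not depend on $\theta$ or $d$. It is proved by expanding in a product basis, as for the separable ball in \cite{Braun}.

\begin{lemma}\label{lem:block}
Let $C$ be a cut. Let $g\ge0$ be a function on $\{0,1\}^E$ that does not depend on $(z_e)_{e\in C}$, and let $h$ satisfy $|h(z)-1|\le c^{|C|}$ for all $z$. Then $\Gamma[w_C\,g\,h]$ is $C$-separable.
\end{lemma}
\begin{IEEEproof}
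For a function $u$ on $\{0,1\}$, set
\begin{equation}
\Lambda_0u\triangleq u(0),\qquad\Lambda_1u\triangleq\frac{u(1)-\alpha u(0)}{1-\alpha}.
\end{equation}
Both functionals map the constant $1$ to $1$, and the absolute values of their coefficients sum to at most $1/c$. With $\alpha_0=\alpha$ and $\alpha_1=1-\alpha$, direct substitution gives
\begin{equation}\label{eq:onelink}
\sum_{i\in\{0,1\}}w(i)u(i)\Gamma_i=\sum_{j\in\{0,1\}}\alpha_j(\Lambda_ju)\,\Sigma_j .
\end{equation}
Fix $(z_e)_{e\notin C}$ and regard $h$ as a function on $\{0,1\}^C$. Applying \eqref{eq:onelink} to each link of $C$ yields
\begin{equation}\label{eq:manylinks}
\sum_{z\in\{0,1\}^C}w_C(z)h(z)\bigotimes_{e\in C}\Gamma_{z_e}=\sum_{j\in\{0,1\}^C}(\Lambda_jh)\bigotimes_{e\in C}\alpha_{j_e}\Sigma_{j_e},
\end{equation}
where $\Lambda_j=\bigotimes_{e\in C}\Lambda_{j_e}$. Each coefficient satisfies
\begin{equation}
\Lambda_jh=1+\Lambda_j(h-1)\ge1-c^{-|C|}c^{|C|}=0,
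\end{equation}
so \eqref{eq:manylinks} is separable across the cut. Every link outside $C$ lies within one side and carries a positive semidefinite operator. Multiplying by $g\ge0$ and summing over $(z_e)_{e\notin C}$ proves the lemma.
\end{IEEEproof}

\subsection{Adaptation to Random Link Failures}\label{sec:random}
\subsubsection{Selection of a failed cut}
For each $z\in\{0,1\}^E$, let $\Prb^z$ be the law of $\eta$ when the links fail independently and link $e$ fails with probability $w(z_e)$. List the cuts in a fixed order of nondecreasing size. If any cut fails, \emph{select} the first one that does.

The event $C\subseteq\eta$ has probability $w_C(z)$. Conditionally on it, whether $C$ is selected depends only on the links outside $C$. Hence
\begin{equation}
\Prb^z[C\text{ is selected}]=w_C(z)g_C(z),
\end{equation}
where $g_C\ge0$ does not depend on $(z_e)_{e\in C}$. Let $U(z)$ be the $\Prb^z$-probability that no cut fails, and let $Q(z)$ be the $\Prb^z$-expectation of $\psi_c$. Since the selected cut is a smallest failed cut,
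\begin{equation}\label{eq:UQ}
\sum_{C\in\Cuts}w_Cg_C=1-U,\qquad\sum_{C\in\Cuts}c^{|C|}w_Cg_C=Q>0.
\end{equation}

\subsubsection{Absorption of the connected patterns}
The first sum in \eqref{eq:UQ} falls short of $1$ by $U$. We share this deficit among the cuts by setting
\begin{equation}
h_C\triangleq1+c^{|C|}\,U/Q .
\end{equation}
By \eqref{eq:UQ}, we have $\sum_Cw_Cg_Ch_C=(1-U)+U=1$, and thus
\begin{equation}\label{eq:decomp}
\rho_G=\sum_{C\in\Cuts}\Gamma[w_C\,g_C\,h_C].
\end{equation}

\subsubsection{Separability analysis}
Suppose that
\begin{equation}\label{eq:criterion}
R(\alpha\theta)\le\E_{\alpha\theta}[\psi_c].
\end{equation}
Under $\Prb^z$, every link fails with probability at least $\alpha\theta$. Connectivity is a decreasing event in $\eta$, and $\psi_c$ is increasing. For every $z$ we therefore have
\begin{equation}
U(z)\le R(\alpha\theta)\le\E_{\alpha\theta}[\psi_c]\le Q(z).
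\end{equation}
Thus $|h_C-1|\le c^{|C|}$, and Lemma~\ref{lem:block} applies to every term of \eqref{eq:decomp}. We have proved the following.

\begin{proposition}[Percolation Criterion]\label{prop:criterion}
If \eqref{eq:criterion} holds for some $\alpha\in(0,1)$, with $c$ as in \eqref{eq:c}, then $\rho_G$ is biseparable.
\end{proposition}

\section{Certification Scheme}\label{sec:test}
In this section the links carry a general state $\tau$. For $0<\epsilon<\ell<1$, define
\begin{equation}\label{eq:beta}
s\triangleq\frac{\ell(1-\epsilon)}{\epsilon(1-\ell)}>1,\qquad\beta\triangleq s^{-\ell}(1-\epsilon+\epsilon s)=e^{-D(\ell\|\epsilon)}<1 .
\end{equation}
The scheme follows the approach of bounding the local weight of each bipartition separately \cite{ACSA}. Exponential decay of this weight for copies of a noisy Popescu--Rohrlich box was shown in \cite{Fitzi}. The link-by-link argument below is related to the additivity of the reversed relative entropy of entanglement \cite{EAP}.

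\subsection{The Bell Test}
An \emph{$(\epsilon,\ell)$-game for $\tau$} is a finite two-player game with two properties. Every classical strategy loses it with probability at least $\ell$, and some local measurements on $\tau$ lose it with probability at most $\epsilon$. The referee's verdict may be randomized. Shifting and rescaling a violated Bell inequality shows that every Bell-nonlocal $\tau$ has such a game for some $0<\epsilon<\ell<1$.

An independent referee runs this game on each link. Every party receives its questions for all incident links and answers all of them. Let $Y_C$ be the number of games lost on the cut $C$. We claim that every bilocal distribution satisfies the Bell inequality
\begin{equation}\label{eq:bell}
\sum_{C\in\Cuts}s^{-\ell|C|}\,\E\big[s^{Y_C}\big]\ge1 .
\end{equation}
By linearity, it suffices to consider a distribution that factorizes across one cut $C$. Fix $e\in C$. The two sides can generate the questions of all other links from shared randomness, which gives a classical strategy for the single game on $e$. That game is therefore lost with probability at least $\ell$. Hence $\E[Y_C]\ge\ell|C|$, and Jensen's inequality gives $\E[s^{Y_C}]\ge s^{\ell|C|}$. The term of $C$ in \eqref{eq:bell} is thus at least $1$, and all other terms are nonnegative.

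If instead the parties measure each copy of $\tau$ separately, the games are independent and $\E[s^{Y_C}]\le(1-\epsilon+\epsilon s)^{|C|}$. The left-hand side of \eqref{eq:bell} is then at most $Z(\beta)$.

\subsection{Adaptation to Entanglement}
Let $\tau$ be entangled. By the separating hyperplane theorem, there are an operator $0\le M\le I$ and numbers $0<\epsilon<\ell<1$ such that $\tr(M\tau)\le\epsilon$ and $\tr(M\sigma)\ge\ell$ for all separable states $\sigma$. We call $M$ an \emph{$(\epsilon,\ell)$-test for $\tau$}.

Measure $\{M,I-M\}$ on every link, and let $Y_C$ count the outcomes $M$ on $C$. In a $C$-separable state, each link of $C$ has a separable marginal, so again $\E[Y_C]\ge\ell|C|$. Thus \eqref{eq:bell} holds for every biseparable state, while for $\tau_G$ its left-hand side is at most $Z(\beta)$. Together with the previous subsection, this proves the following.

\begin{proposition}[Certification]\label{prop:test}
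Suppose that $e^{-D(\ell\|\epsilon)}<\ts(G)$. If $\tau$ has an $(\epsilon,\ell)$-game, then $\tau_G$ is GMNL. If $\tau$ has an $(\epsilon,\ell)$-test, then $\tau_G$ is GME.
\end{proposition}

\section{Arbitrary Networks}\label{sec:general}
\subsection{Results on Entanglement}
We start with a bound that holds for all graphs.

\begin{proposition}[Biseparability, Any Connectivity]\label{prop:twelve}
If $\theta\ge12\ts$, then $\rho_G$ is biseparable.
\end{proposition}
\begin{IEEEproof}
Take $\alpha=2/5$, so that $c=3/7$ and $c\alpha\theta/2=3\theta/35\ge\ts$. Lemma~\ref{lem:smallcut} in Appendix~\ref{app:perc} gives
\begin{equation}
\E_{\alpha\theta}[\psi_c]\ge Z(c\alpha\theta/2)\,R(\alpha\theta)\ge R(\alpha\theta).
\end{equation}
The claim follows from Proposition~\ref{prop:criterion}.
\end{IEEEproof}

For well-connected graphs, the constant can be brought close to one.

\begin{theorem}[Biseparability, Large Connectivity]\label{th:sharp}
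If $\lambda\ge2$ and $\theta\ge\lambda^{20/\lambda}\ts$, then $\rho_G$ is biseparable.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

The opposite bound is obtained by evaluating the cut-space witness of \cite{QTY}.

\begin{proposition}[Qiu, Tong, and Yu]\label{prop:witness}
If $\theta<\ts$, then $\rho_G$ is GME.
\end{proposition}
\begin{IEEEproof}
For completeness, Appendix~\ref{app:witness} gives the short argument.
\end{IEEEproof}

Combining these bounds yields our main result.

\begin{theorem}[Critical Noise]\label{th:critical}
For every connected graph $G$ and every $d\ge2$,
\begin{equation}\label{eq:main}
\ts\le\tc\le12\,\ts\qquad\text{and}\qquad q/2\le\tc\le24\,q .
\end{equation}
If $\lambda\ge2$, then also
\begin{equation}\label{eq:mainsharp}
\ts\le\tc\le\lambda^{20/\lambda}\,\ts\qquad\text{and}\qquad\lambda^{-12/\lambda}q\le\tc\le2^{1/\lambda}\lambda^{20/\lambda}q .
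\end{equation}
In particular, $\tc/\ts\to1$ and $\tc/q\to1$ as $\lambda\to\infty$, uniformly in $G$ and $d$.
\end{theorem}
\begin{IEEEproof}
The bounds in terms of $\ts$ follow from Propositions~\ref{prop:twelve} and~\ref{prop:witness} and Theorem~\ref{th:sharp}, together with $\tc\le1$. Appendix~\ref{app:q} converts them into bounds in terms of $q$.
\end{IEEEproof}

No relation between $\lambda$ and $N$ is assumed. The theorem covers irregular graphs, graphs with bottlenecks, and sequences along which $\tc\to0$. It shows that the witness of \cite{QTY} is asymptotically optimal among all methods of detecting GME in $\rho_G$ when $\lambda\to\infty$.

\begin{theorem}[Survival of GME]\label{th:survival}
For every $d\ge2$ and every sequence $(G_n)$, the following are equivalent.
\begin{enumerate}
\item GME survives on $(G_n)$.
\item $\inf_n\ts(G_n)>0$.
\item There is an $x>0$ such that every $G_n$ stays connected with probability at least $1/2$ when its links fail independently with probability $x$.
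\item There is an $A\ge1$ such that, for all $n$ and $k$, the graph $G_n$ has at most $A^k$ cuts of size $k$.
\end{enumerate}
Moreover, GME is washed out if and only if $\ts(G_n)\to0$.
\end{theorem}
\begin{IEEEproof}
GME survives exactly when $\liminf_n\tc(G_n)>0$, and it is washed out exactly when $\tc(G_n)\to0$. Since $\ts$ and $q$ are positive for each graph, \eqref{eq:main} gives the last claim and the equivalence of 1), 2), and 3). The identity $Z(\ts)=1$ shows that there are at most $(1/\ts)^k$ cuts of size $k$, so 2) implies 4). Conversely, 4) gives $Z(1/(2A))\le\sum_{k\ge1}2^{-k}=1$, and hence $\ts\ge1/(2A)$.
\end{IEEEproof}

Survival therefore does not depend on the local dimension. Condition 4) also explains the observation in \cite{LPV} that networks with edge connectivity one can survive: small cuts are harmless as long as there are few of them.

\begin{corollary}\label{cor:degree}
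If $N\ge3$ and $G$ has average degree $\Delta$, then
\begin{equation}\label{eq:degree}
\Big(\frac{\ln2}{N}\Big)^{2/\lambda}\le\ts\le N^{-1/\Delta}.
\end{equation}
Consequently, edge connectivity $\Omega(\log N)$ is sufficient for survival of GME, and average degree $\Omega(\log N)$ is necessary.
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{lem:trees} with $x=1$ gives $1+Z(y)\le(1+y^{\lambda/2})^{N-1}$, which is less than $2$ for $y=(\ln2/N)^{2/\lambda}$. For the upper bound, the $N$ single-vertex cuts and convexity give $1=Z(\ts)\ge N(\ts)^{\Delta}$.
\end{IEEEproof}

\subsection{Results on Nonlocality}
Logarithmic edge connectivity also suffices for GMNL.

\begin{theorem}[Survival of GMNL]\label{th:gmnl}
Suppose that $N\ge3$, that $\tau$ has an $(\epsilon,\ell)$-game, and that
\begin{equation}
\lambda>\frac{2\ln(N/\ln2)}{D(\ell\|\epsilon)}.
\end{equation}
Then $\tau_G$ is GMNL. In particular, for every Bell-nonlocal link state, complete networks are GMNL for all large $N$. This includes isotropic qubit links of any visibility $p>1/\sqrt2$.
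\end{theorem}
\begin{IEEEproof}
The first claim follows from Proposition~\ref{prop:test} and \eqref{eq:degree}. A complete graph has $\lambda=N-1$. For qubits, the CHSH game \cite{CHSH} has $\ell=\frac14$ and $\epsilon=\frac12-\frac{p}{2\sqrt2}$, and $\epsilon<\ell$ exactly when $p>1/\sqrt2$.
\end{IEEEproof}

For larger local dimension we obtain a complete characterization.

\begin{theorem}[Equivalence for $d\ge3$]\label{th:same}
For every $d\ge3$ there is an $\ell_d\in(0,1)$ such that $\rho_G$ is GMNL whenever
\begin{equation}\label{eq:ks}
1-p<\min\big\{\ell_d,\ (\ts/2)^{1/\ell_d}\big\}.
\end{equation}
Hence, for $d\ge3$, GMNL survives on a graph sequence if and only if GME does.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ks}.
\end{IEEEproof}

\section{Sparse Networks}\label{sec:sparse}
\subsection{The Minimum Number of Links}
\begin{theorem}[Isotropic Links]\label{th:links}
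Fix $d\ge2$ and $\theta\in(0,1)$. As $N\to\infty$, the smallest number of links of an $N$-party network for which $\rho_G$ is GME equals
\begin{equation}
(1+o(1))\,\frac{N\ln N}{2\ln(1/\theta)} .
\end{equation}
This value is attained by explicit graphs without parallel links whose maximum degree is $(1+o(1))\ln N/\ln(1/\theta)$.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:chain} and~\ref{app:lower}.
\end{IEEEproof}

For example, qubit links of visibility $0.5$, $0.9$, and $0.99$ require asymptotic average degrees of about $1.96\ln N$, $0.40\ln N$, and $0.20\ln N$, respectively. The order of growth is the same for all noisy link states.

\begin{corollary}[General Links]\label{cor:general}
Let $\tau$ have full rank. If $\tau$ is entangled, the smallest number of links for which $\tau_G$ is GME is $\Theta(N\log N)$. If $\tau$ is Bell-nonlocal, the same holds for GMNL.
\end{corollary}
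\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

The corollary includes bound entangled links, to which arguments based on distillation do not apply.

\subsection{The Hypercube Network}
Through Theorem~\ref{th:critical}, known percolation thresholds give exact limits of critical visibilities.

\begin{corollary}
As $n\to\infty$, the critical visibility of the $n$-dimensional hypercube network tends to $(2d+1)/(d+1)^2$. For qubits the limit is $5/9$.
\end{corollary}
\begin{IEEEproof}
The hypercube has $\lambda=n$. Its reliability $R(x)$ tends to $1$ for fixed $x<1/2$ and to $0$ for fixed $x>1/2$ \cite{ES}. Thus $q\to1/2$, and $\tc\to1/2$ by \eqref{eq:mainsharp}. It remains to solve \eqref{eq:theta} for $p$.
\end{IEEEproof}

\section{Conclusions and Outlook}\label{sec:concl}
We have shown that, in the parametrization \eqref{eq:theta}, the noise at which a network loses GME is governed by the failure probability at which its graph falls apart. The two agree up to a universal constant, and asymptotically when the edge connectivity diverges. This characterizes the topologies on which GME survives and gives the minimum number of links. A Bell inequality with one term per cut extends survival to GMNL.

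Three questions remain open. For qubit links we prove survival of GMNL only when $\ts$ is close enough to $1$, which includes edge connectivity above a constant multiple of $\ln N$. We do not know whether Theorem~\ref{th:same} holds for $d=2$. We have also not optimized the constant $12$. Finally, our results concern exact biseparability, and the noise level at which $\rho_G$ becomes close to a biseparable state in trace distance may be lower.

\appendices
\section{Percolation Estimates}\label{app:perc}
Let $r(\eta)$ be the number of components of $(V,E\setminus\eta)$ minus one. Adding a link to $\eta$ increases $r$ by $0$ or $1$. The failed cuts correspond to the bipartitions of the set of components, so there are $2^{r(\eta)}-1$ of them. This gives the classical identity \cite{FK}
\begin{equation}\label{eq:FK}
1+Z(x)=\E_x[2^{r}].
\end{equation}

The first lemma bounds the right-hand side of \eqref{eq:criterion} from below.

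\begin{lemma}\label{lem:smallcut}
For $x\in[0,1]$ and $c\in(0,1]$,
\begin{equation}
\E_x[\psi_c]\ge Z(cx/2)\,\max\Big\{R(x),\ \frac1{1+Z(x)}\Big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fewer than $2^{r(\eta)}$ cuts fail, so $\psi_c(\eta)\ge2^{-r(\eta)}\sum_{C\subseteq\eta}c^{|C|}$. Conditioning on $C\subseteq\eta$ and using $r(\eta\cup C)\le r(\eta)+|C|$, we obtain
\begin{equation}
\E_x[\psi_c]\ge\sum_{C\in\Cuts}(cx)^{|C|}\,\E_x\big[2^{-r(\eta\cup C)}\big]\ge Z(cx/2)\,\E_x[2^{-r}].
\end{equation}
The last expectation is at least $\Prb_x[r=0]=R(x)$. By Jensen's inequality and \eqref{eq:FK}, it is also at least $1/(1+Z(x))$.
\end{IEEEproof}

The remaining lemmas bound the left-hand side of \eqref{eq:criterion} from above. We use the theorem of Nash-Williams and Tutte \cite{NW,Tutte}: a multigraph with edge connectivity at least $2k$ contains $k$ edge-disjoint spanning trees.

\begin{lemma}\label{lem:trees}
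For $x,y\in[0,1]$,
\begin{equation}
1+Z(xy)\le\E_x\big[(1+y^{\lambda/2})^{r}\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $Z(xy)=\E_x[\sum_{C\subseteq\eta}y^{|C|}]$, it suffices to show for each $\eta$ that
\begin{equation}\label{eq:pointwise}
1+\sum_{C\subseteq\eta}y^{|C|}\le(1+y^{\lambda/2})^{r(\eta)}.
\end{equation}
This is trivial for $r(\eta)=0$. Otherwise, let $H$ be obtained from $G$ by contracting each component of $(V,E\setminus\eta)$ and deleting loops. It has $r(\eta)+1$ vertices, and its cuts are exactly the failed cuts of $G$. Its edge connectivity is thus at least $\lambda$.

Double every edge of $H$ and apply the tree packing theorem. This gives spanning trees $T_1,\ldots,T_\lambda$ of $H$ that together use each edge at most twice. Hence $|C|\ge\frac12\sum_i|C\cap T_i|$, and by the inequality of arithmetic and geometric means,
\begin{equation}
y^{|C|}\le\frac1\lambda\sum_{i=1}^\lambda\big(y^{\lambda/2}\big)^{|C\cap T_i|}.
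\end{equation}
As $C$ ranges over the cuts of $H$, the set $C\cap T_i$ ranges once over all nonempty subsets of the $r(\eta)$ edges of $T_i$. Summing over $C$ gives \eqref{eq:pointwise}.
\end{IEEEproof}

The next lemma compares exponential moments at two nearby failure probabilities. Its first half is similar to an inequality of Samorodnitsky for binary matroids \cite{Sam}.

\begin{lemma}\label{lem:moments}
Let $f$ be a real function on the subsets of a finite set, with $0\le f(\eta\cup\{e\})-f(\eta)\le1$ for all $\eta$ and $e$. Let $\mu,\nu>0$ and $x,u,x'\in[0,1]$ satisfy
\begin{equation}\label{eq:momentcond}
x\,\frac{e^{\mu}-1}{\mu}\le u\le x'\,\frac{1-e^{-\nu}}{\nu}.
\end{equation}
Then
\begin{equation}
\frac1\mu\ln\E_x[e^{\mu f}]\le\E_u[f]\le-\frac1\nu\ln\E_{x'}[e^{-\nu f}].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Denote the left and right expressions by $A(f)$ and $B(f)$. Both are monotone in $f$ and commute with the addition of constants. We use induction on the size of the set, the empty set being trivial.

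Fix an element, and let $f_0$ and $f_1$ be the restrictions of $f$ to the subsets without and with it. Since $f_0\le f_1\le f_0+1$, the differences $a=A(f_1)-A(f_0)$ and $b=B(f_1)-B(f_0)$ lie in $[0,1]$. By $\ln(1+t)\le t$ and the convexity of $e^{\mu a}$ in $a$,
\begin{equation}
A(f)-A(f_0)=\frac1\mu\ln\big(1+x(e^{\mu a}-1)\big)\le xa\,\frac{e^\mu-1}{\mu}\le ua .
\end{equation}
Likewise, by the concavity of $1-e^{-\nu b}$ in $b$,
\begin{equation}
B(f)-B(f_0)=-\frac1\nu\ln\big(1-x'(1-e^{-\nu b})\big)\ge x'b\,\frac{1-e^{-\nu}}{\nu}\ge ub .
\end{equation}
Thus $A(f)\le(1-u)A(f_0)+uA(f_1)$ and $B(f)\ge(1-u)B(f_0)+uB(f_1)$. The induction hypothesis for $f_0$ and $f_1$ completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:tail}
Let $\xi>0$ satisfy $K\triangleq\xi e^{\xi\lambda/2}\ge1$. For every $t\ge0$ with $te^{3\xi}\le1$,
\begin{equation}
R(te^{3\xi})\le(1+Z(t))^{-K}.
\end{equation}
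\end{lemma}
\begin{IEEEproof}
Put $x=te^{\xi}$, $u=te^{2\xi}$, and $x'=te^{3\xi}$. Let $\nu=\xi$ and $\mu=\ln(1+e^{-\xi\lambda/2})$, so that $\mu\le\xi/K\le\xi$. Condition \eqref{eq:momentcond} holds because $(e^\mu-1)/\mu\le e^{\mu}\le e^{\xi}$ and $(1-e^{-\xi})/\xi\ge e^{-\xi}$. Lemma~\ref{lem:trees} with $y=e^{-\xi}$, followed by Lemma~\ref{lem:moments} with $f=r$, gives
\begin{equation}
\ln(1+Z(t))\le\ln\E_x[e^{\mu r}]\le-\frac{\mu}{\xi}\ln\E_{x'}[e^{-\xi r}]\le-\frac1K\ln R(x').
\end{equation}
The last step uses $R(x')\le\E_{x'}[e^{-\xi r}]\le1$ and $\mu/\xi\le1/K$.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{th:sharp} and~\ref{th:critical}}
Whenever $\lambda\ge2$, we use the parameters
\begin{equation}\label{eq:xi}
\xi=\frac{4\ln\lambda}{\lambda},\qquad K=\xi e^{\xi\lambda/2}=4\lambda\ln\lambda\ge1 .
\end{equation}

\subsection{Biseparability at Large Connectivity}\label{app:sharp}
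The assumption of Theorem~\ref{th:sharp} reads $e^{5\xi}\ts\le\theta\le1$. Choose $\alpha=e^{-\xi}$, so that $\alpha\theta\ge e^{4\xi}\ts$. We verify \eqref{eq:criterion}.

The numbers $(\ts)^{|C|}$ form a probability distribution on $\Cuts$. Let $m\triangleq\sum_C|C|(\ts)^{|C|}\ge1$ be the mean cut size under it. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
Z(y\ts)\ge y^{m}\qquad\text{for all }y>0 .
\end{equation}
Monotonicity of $R$, Lemma~\ref{lem:tail} with $t=e^{\xi}\ts$, and \eqref{eq:jensen} give
\begin{equation}\label{eq:left}
R(\alpha\theta)\le R(e^{4\xi}\ts)\le Z(e^{\xi}\ts)^{-K}\le e^{-\xi Km}.
\end{equation}
Monotonicity of $\psi_c$, Lemma~\ref{lem:smallcut} with $x=\ts$, and \eqref{eq:jensen} give
\begin{equation}\label{eq:right}
\E_{\alpha\theta}[\psi_c]\ge\E_{\ts}[\psi_c]\ge\tfrac12Z(c\ts/2)\ge\tfrac12(c/2)^m\ge(c/4)^m .
\end{equation}
It remains to show that $\ln(4/c)\le\xi K$. We have
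\begin{equation}
\frac1c=1+\frac{2}{e^{\xi}-1}\le1+\frac2\xi\le1+\lambda ,
\end{equation}
and $4(1+\lambda)\le\lambda^4$ for $\lambda\ge2$. Therefore $\ln(4/c)\le4\ln\lambda\le16\ln^2\lambda=\xi K$. By \eqref{eq:left} and \eqref{eq:right}, condition \eqref{eq:criterion} holds, and Proposition~\ref{prop:criterion} proves Theorem~\ref{th:sharp}.

\subsection{The Entanglement Witness}\label{app:witness}
For a cut $C$, define
\begin{equation}
P_C\triangleq\Big(\frac{I-\Phi}{d-1}\Big)^{\otimes C}\otimes\Phi^{\otimes(E\setminus C)} .
\end{equation}
The witness of \cite{QTY} is $W=\sum_CP_C-\Phi^{\otimes E}$. Let $S$ be the swap operator of a link. Transposing one side of $C$ turns $\Phi$ into $S/d$ on the links of $C$ and leaves it unchanged on all other links. The partial transpose of $P_C-\Phi^{\otimes E}$ is therefore
\begin{equation}
\Big[\Big(\frac{I-S/d}{d-1}\Big)^{\otimes C}-\Big(\frac Sd\Big)^{\otimes C}\Big]\otimes\Phi^{\otimes(E\setminus C)} .
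\end{equation}
This operator is positive semidefinite, because $(I-S/d)/(d-1)\ge I/d$ and $S$ has norm one. Hence $\tr[(P_C-\Phi^{\otimes E})\chi]\ge0$ for every $C$-separable $\chi$. All $P_C$ are positive semidefinite, so $W$ has nonnegative expectation on every biseparable state. On the other hand, $\tr(W\rho_G)=F^{|E|}(Z(\theta)-1)$, which is negative for $\theta<\ts$. This proves Proposition~\ref{prop:witness}.

\subsection{Comparison of $\ts$ and $q$}\label{app:q}
The union bound gives $Z(q)\ge1-R(q)=1/2$. If $q\le\ts$, then $Z(q)\le(q/\ts)^{\lambda}$. In either case,
\begin{equation}
q\ge2^{-1/\lambda}\ts\ge\ts/2 .
\end{equation}
Lemma~\ref{lem:smallcut} with $c=1$ gives $1-R(q)\ge Z(q/2)R(q)$. Thus $Z(q/2)\le1$, that is, $q\le2\ts$.

Now let $\lambda\ge2$. If $e^{3\xi}\ts\le1$, Lemma~\ref{lem:tail} gives $R(e^{3\xi}\ts)\le2^{-K}\le1/2$. Hence $q\le e^{3\xi}\ts=\lambda^{12/\lambda}\ts$, which holds trivially if $e^{3\xi}\ts>1$. These bounds complete the proof of Theorem~\ref{th:critical}.

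\section{Proof of Theorem~\ref{th:same}}\label{app:ks}
By the Kochen--Specker theorem \cite{KS}, for every $d\ge3$ there is a finite family $\mathcal B$ of orthonormal bases of $\mathbb R^d$ with the following property. No $\{0,1\}$-valued function on their rays takes the value $1$ exactly once in each basis.

We use the associated game from \cite{HR,CHTW}. The first player receives a uniformly random basis of $\mathcal B$ and names one of its rays. The second player receives a uniformly random ray of this basis, without learning the basis. They win if the second player correctly reports whether this ray is the one that was named.

In a deterministic strategy that never loses, the second player's answers would form a function of the forbidden kind. Every classical strategy therefore loses with probability at least $\ell_d\triangleq1/(d|\mathcal B|)$. Since the bases are real, measuring the corresponding projectors on $\Phi$ always wins. The same measurements on $\rho$ lose with probability at most $\epsilon\triangleq1-p$.

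Write $\ell=\ell_d$. Under \eqref{eq:ks} we have $\epsilon<\ell$ and
\begin{equation}
e^{-D(\ell\|\epsilon)}\le\frac{\epsilon^{\ell}}{\ell^{\ell}(1-\ell)^{1-\ell}}\le2\epsilon^{\ell}<\ts .
\end{equation}
By Proposition~\ref{prop:test}, $\rho_G$ is GMNL. If GME survives on $(G_n)$, then $\inf_n\ts(G_n)>0$ by Theorem~\ref{th:survival}, so a single $p<1$ satisfies \eqref{eq:ks} for all $n$. The reverse implication holds because GMNL implies GME.

\section{Proofs of Theorem~\ref{th:links} and Corollary~\ref{cor:general}}
\subsection{Achievability with a Chain of Cliques}\label{app:chain}
Fix $x\in(0,1)$ and set
\begin{equation}
k=\Big\lceil\frac{\ln N+2\ln\ln N}{\ln(1/x)}\Big\rceil,\qquad n=\lfloor N/k\rfloor .
\end{equation}
For large $N$, the parties can be divided into groups $V_1,\ldots,V_n$ of size $k$ or $k+1$. Link all pairs within each group, and join consecutive groups by a matching of $k$ links. The resulting graph has no parallel links and has maximum degree at most $k+2$. We show that $Z(x)\to0$.

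Give a set of parties the weight $x^{j}$, where $j$ is the number of links leaving it. The weights of all subsets of $V$ sum to $2(1+Z(x))$. A set \emph{splits} a group if it contains some but not all of its parties. Within a single group of size $k'\in\{k,k+1\}$, the splitting subsets have total weight
\begin{equation}
\sum_{j=1}^{k'-1}\binom{k'}{j}x^{j(k'-j)}\le2k'x^{k'-1}+2\sum_{j\ge2}\big(k'x^{k'/2}\big)^j=O(k^2x^k).
\end{equation}
Let $\sigma$ be the larger of these two totals.

In the subgraph on $V_1\cup\cdots\cup V_i$, let $a_i$ be the total weight of the sets that do not split $V_i$, and let $b_i$ be that of the sets that do. Then $a_1=2$ and $b_1\le\sigma$. If two consecutive groups are unsplit and lie on opposite sides, their matching contributes the factor $x^k$. Bounding the contribution of the matching by $1$ in all other cases gives
\begin{equation}
a_{i+1}\le(1+x^k)a_i+2b_i,\qquad b_{i+1}\le\sigma(a_i+b_i).
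\end{equation}
So $a_i+2b_i$ grows by a factor of at most $1+x^k+2\sigma$ per step, and
\begin{equation}
1+Z(x)\le(1+x^k+2\sigma)^n\le\exp\big(O(Nkx^k)\big)=\exp\big(O(1/\ln N)\big).
\end{equation}
Thus $\ts>x$ for large $N$. Taking $x=\theta$ and applying Proposition~\ref{prop:witness} gives a GME network with at most $N(k+2)/2$ links.

\subsection{Converse Bound}\label{app:lower}
Let $\rho_G$ be GME, with $N\ge3$, and let $k=\lceil\sqrt{\ln N}\,\rceil\ge2$. Form $G'$ by adding to $G$ a total of $k$ parallel copies of a cycle through all parties. Then $G'$ has $|E|+kN$ links and edge connectivity at least $2k$.

The state $\rho_{G'}$ is GME, since discarding the added links is a local operation that yields $\rho_G$. The function $\lambda^{20/\lambda}$ decreases for $\lambda\ge3$, so Theorem~\ref{th:sharp} and \eqref{eq:degree} imply
\begin{equation}
\theta<(2k)^{10/k}\,\ts(G')\le(2k)^{10/k}\,N^{-N/(2|E|+2kN)}.
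\end{equation}
Taking logarithms and rearranging gives
\begin{equation}
|E|>\frac{N\ln N}{2\ln(1/\theta)+20\ln(2k)/k}-kN=(1-o(1))\,\frac{N\ln N}{2\ln(1/\theta)} .
\end{equation}
This completes the proof of Theorem~\ref{th:links}.

\subsection{General Link States}\label{app:general}
For the upper bounds, take a test or a game for $\tau$, and use the graphs of Appendix~\ref{app:chain} with $x=e^{-D(\ell\|\epsilon)}$. They have $O(N\log N)$ links, and Proposition~\ref{prop:test} applies to them for large $N$.

For the lower bounds, let $\tau_A$ be the marginal of $\tau$ on its first system. Since $\tau$ has full rank, there is a $p\in(\frac1{d+1},1)$ for which
\begin{equation}
\tau'\triangleq\frac1p\Big(\tau-(1-p)\,\tau_A\otimes\frac Id\Big)
\end{equation}
is a state. Its first marginal is again $\tau_A$. One end of a link can prepare $\tau'$ locally and teleport the second system through an isotropic state of visibility $p$. The result is $p\tau'+(1-p)\tau_A\otimes I/d=\tau$.

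Hence $\tau_G$ can be obtained from $\rho_G$ by LOCC. If $\tau_G$ is GME or GMNL, then $\rho_G$ is GME, and Theorem~\ref{th:links} gives $|E|=\Omega(N\log N)$. This proves Corollary~\ref{cor:general}.

\begin{thebibliography}{99}
\bibitem{Svet} G. Svetlichny, ``Distinguishing three-body from two-body nonseparability by a Bell-type inequality,'' \emph{Phys. Rev. D}, vol.~35, p.~3066, 1987.
\bibitem{CPV21} P. Contreras-Tejada, C. Palazuelos, and J. I. de Vicente, ``Genuine multipartite nonlocality is intrinsic to quantum networks,'' \emph{Phys. Rev. Lett.}, vol.~126, 040501, 2021.
\bibitem{CPV22} P. Contreras-Tejada, C. Palazuelos, and J. I. de Vicente, ``Asymptotic survival of genuine multipartite entanglement in noisy quantum networks depends on the topology,'' \emph{Phys. Rev. Lett.}, vol.~128, 220501, 2022.
\bibitem{LPV} F. Lled\'o, C. Palazuelos, and J. I. de Vicente, ``Asymptotic robustness of entanglement in noisy quantum networks and graph connectivity,'' \emph{Quantum}, vol.~9, p.~1958, 2025.
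\bibitem{BdV} A. Balmaseda and J. I. de Vicente, ``Distillation of multipartite entangled states for arbitrary subsets of parties in noisy quantum networks of increasing size,'' arXiv:2505.15676, 2025.
\bibitem{QTY} J.-T. Qiu, D. M. Tong, and X.-D. Yu, ``Scalable certification of entanglement in quantum networks,'' arXiv:2601.07427, 2026.
\bibitem{Karger} D. R. Karger, ``A randomized fully polynomial time approximation scheme for the all-terminal network reliability problem,'' \emph{SIAM J. Comput.}, vol.~29, pp.~492--514, 1999.
\bibitem{MCSB} M. Miethlinger, R. Castellano, P. Sekatski, and N. Brunner, ``Superactivation of genuine multipartite Bell nonlocality from two-party entanglement,'' arXiv:2603.17783, 2026.
\bibitem{Aharonov} D. Aharonov, ``Quantum to classical phase transition in noisy quantum computers,'' \emph{Phys. Rev. A}, vol.~62, 062311, 2000.
\bibitem{HH} M. Horodecki and P. Horodecki, ``Reduction criterion of separability and limits for a class of distillation protocols,'' \emph{Phys. Rev. A}, vol.~59, p.~4206, 1999.
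\bibitem{Braun} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden, S. Popescu, and R. Schack, ``Separability of very noisy mixed states and implications for NMR quantum computing,'' \emph{Phys. Rev. Lett.}, vol.~83, p.~1054, 1999.
\bibitem{ACSA} M. L. Almeida, D. Cavalcanti, V. Scarani, and A. Ac\'in, ``Multipartite fully nonlocal quantum states,'' \emph{Phys. Rev. A}, vol.~81, 052111, 2010.
\bibitem{Fitzi} M. Fitzi, E. H\"anggi, V. Scarani, and S. Wolf, ``The non-locality of $n$ noisy Popescu--Rohrlich boxes,'' arXiv:0811.1649, 2008.
\bibitem{EAP} J. Eisert, K. Audenaert, and M. B. Plenio, ``Remarks on entanglement measures and non-local state distinguishability,'' \emph{J. Phys. A}, vol.~36, p.~5605, 2003.
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, ``Proposed experiment to test local hidden-variable theories,'' \emph{Phys. Rev. Lett.}, vol.~23, p.~880, 1969.
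\bibitem{ES} P. Erd\H{o}s and J. Spencer, ``Evolution of the $n$-cube,'' \emph{Comput. Math. Appl.}, vol.~5, pp.~33--39, 1979.
\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, ``On the random-cluster model I,'' \emph{Physica}, vol.~57, pp.~536--564, 1972.
\bibitem{NW} C. St. J. A. Nash-Williams, ``Edge-disjoint spanning trees of finite graphs,'' \emph{J. London Math. Soc.}, vol.~36, pp.~445--450, 1961.
\bibitem{Tutte} W. T. Tutte, ``On the problem of decomposing a graph into $n$ connected factors,'' \emph{J. London Math. Soc.}, vol.~36, pp.~221--230, 1961.
\bibitem{Sam} A. Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' arXiv:1809.09696, 2018.
\bibitem{KS} S. Kochen and E. P. Specker, ``The problem of hidden variables in quantum mechanics,'' \emph{J. Math. Mech.}, vol.~17, pp.~59--87, 1967.
\bibitem{HR} P. Heywood and M. L. G. Redhead, ``Nonlocality and the Kochen--Specker paradox,'' \emph{Found. Phys.}, vol.~13, pp.~481--499, 1983.
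\bibitem{CHTW} R. Cleve, P. H{\o}yer, B. Toner, and J. Watrous, ``Consequences and limits of nonlocal strategies,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2004, pp.~236--249.
\end{thebibliography}
\end{document}
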